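\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\M}{\mathcal M}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}_{\mathcal M}}
\newcommand{\aclM}{\operatorname{acl}_{\mathcal M}}
\newcommand{\aclK}{\operatorname{acl}_{K}}

\begin{document}

\title{A Short Proof of Restricted Trichotomy in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Castle's theorem that a non-1-based structure interpreted in an algebraically closed field of characteristic zero interprets that field. The existing proofs rest on an inductive analysis of the closures of definable sets. We avoid this analysis by considering only tangencies that occur in codimension one, for which a count of intersection points and a computation with K\"ahler differentials suffice. The same argument covers universes of every dimension.
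\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem of Castle \cite{Cas}, which is Zilber's Restricted Trichotomy Conjecture in characteristic zero.

\begin{mainthm}[Theorem \ref{general}]
Suppose that the structure $\M$ is interpretable in an algebraically closed field $K$ of characteristic zero and is not 1-based. Then $\M$ interprets $K$.
\end{mainthm}

Standard results reduce the theorem to the case where $\M$ is strongly minimal and not locally modular. The universe $M$ is then a constructible set of some dimension $m$. We must show that $m=1$ and find a field.

\subsection{Earlier Work}

Zilber conjectured that every non-locally modular strongly minimal structure interprets an infinite field, and Hrushovski \cite{Hru93} showed that this is false in general. For structures interpreted in algebraically closed fields, Marker and Pillay \cite{MP} treated reducts of $\mathbb C$ containing addition, Rabinovich \cite{Rab} treated the affine line, and Hasson and Sustretov \cite{HS} treated all curves. Castle \cite{Cas} settled all dimensions in characteristic zero. Castle, Hasson and Ye \cite{CHY} then axiomatized his method and extended the theorem to every characteristic. To our knowledge, \cite{Cas} and \cite{CHY} contain the only direct proofs of the Main Theorem.

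These works follow a plan due to Zilber and Rabinovich. Two tangent curves should meet in fewer points than two general curves, so $\M$ should notice tangency, and the field can then be recovered from slopes. The difficulty is that an $\M$-definable curve is an arbitrary constructible set. It may have stray components of small dimension, and an intersection point on such a component can make up for the point lost to the tangency. In \cite{Cas} and \cite{CHY} this is overcome by a theorem on the closures of arbitrary $\M$-definable sets, proved by a long induction on rank. That theorem is the hardest part of the argument, and it is also an input to the o-minimal analogue \cite{CasO}.

\subsection{The Strategy: Tangency in Codimension One}

We show that, for the tangencies we need, stray intersection points do not occur. For a tuple $a$ from $M$, consider the \emph{defect}
\[\delta(a)=m\cdot\rk(a)-\dim(a),\]
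where $\rk$ is Morley rank in $\M$ and $\dim$ is transcendence degree. The defect is non-negative and additive, and it measures the failure of genericity that $\M$ cannot see.

Suppose that two curves with parameters $t$ and $u$ are non-transverse at $x$, and that $\M$ regards $t$ and $u$ as independent. Non-transversality is a single equation, so it is enough to treat the case $\delta(tu)\leq 1$. A stray intersection point $y$, say on the first curve, uses up all of this defect, and everything else is then generic over $yt$. This has two consequences. First, $t$ and $u$ are algebraically independent over $y$, so a differential form that comes from both $t$ and $u$ must come from $y$. Second, $x$ and $y$ are algebraically independent, so no nonzero form comes from both $x$ and $y$. But a common conormal vector at $x$ is a nonzero form that comes from each of $x$, $t$ and $u$. Hence there is no such $y$, and the naive count of intersection points is correct.

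The resulting detection theorem is weaker than the one in \cite{Cas}, but it gives the Main Theorem in full. The proof needs no analysis of closures, no preparation of families of curves, and no appeal to purity of the ramification locus.

\subsection{Summary of the Paper}

Sections \ref{S:sm}--\ref{S:geom} fix the setting and record the classical results we use. Section \ref{S:def} defines what it means for $\M$ to \emph{detect divisorial non-transversalities}. Following the division of \cite{Cas}, we then prove three statements:
\begin{enumerate}
\item Detection implies $m=1$ (Theorem \ref{m=1}).
\item Detection implies that $\M$ interprets an infinite field (Theorem \ref{field}).
\item Detection always holds (Theorem \ref{detection}).
\end{enumerate}
The Main Theorem is deduced in Section \ref{S:main}.

No result of \cite{Cas} or \cite{CHY} is assumed, but several of their ideas are used. From \cite{Cas} we take the notion of coherence, the use of a self-intersection to produce non-transversalities in codimension one, and the use of a ternary relation in place of addition. Claim \ref{sweep claim} is a variant of an argument with independent points on a hypersurface in \cite[Section 8]{Cas}. Coding slopes by tuples from $\M$ appears in \cite{CHY}; see also \cite[Section 11]{CH}. The new ingredients are the restriction to defect at most one and Lemma \ref{no stray}. We also shorten the construction of the field by transferring canonical bases between $K$ and $\M$ inside one coherent tuple.

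\subsection{The Characteristic}

We use characteristic zero in Section \ref{S:geom} and for generic smoothness in Section \ref{S:detect}. We make no claim about positive characteristic, for which see \cite{CHY}.

\section{Background on Strongly Minimal Structures}\label{S:sm}

Our reference for stability theory is \cite{Pil}.

\begin{convention}\label{sm convention}
Until Section \ref{S:main}, $\M=(M,\dots)$ is a non-locally modular strongly minimal structure whose cardinality is uncountable and greater than that of its language. In particular $\M$ is saturated. We assume that the elements of an elementary substructure are named by constants. Tuples are finite, and parameter sets are finite sets or their algebraic closures. We write $\rk$, $\aclM$ and $\tp$ for Morley rank, algebraic closure and type in $\M$, and we call independence in this sense \emph{$\M$-independence}.
\end{convention}

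Under this convention, types over $\emptyset$ and over algebraically closed sets are stationary, and every imaginary is interalgebraic with a tuple from $M$. We may therefore let $\Cb(a/A)$ denote a tuple from $M$ that is interalgebraic with the canonical base of $\tp(a/\aclM(A))$. Equalities between canonical bases are meant up to interalgebraicity.

\begin{fact}[{\cite[Chapter 1]{Pil}}]\label{cb fact}
Let $c=\Cb(a/A)$.
\begin{enumerate}
\item We have $c\in\aclM(A)$. For $B\subset\aclM(A)$, we have $\rk(a/B)=\rk(a/A)$ if and only if $c\in\aclM(B)$.
\item If $\rk(a/AB)=\rk(a/A)$, then $\Cb(a/AB)=c$.
\item If $a_1,a_2,\dots$ realize $\tp(a/\aclM(A))$ and are $\M$-independent over $A$, then $c\in\aclM(a_1\dots a_n)$ for some $n$.
\end{enumerate}
\end{fact}

\subsection{Curves and Triangles}

\begin{definition}
A \emph{pointed curve} is a pair $(x,t)$, where $x\in M^2$ and $t$ is a tuple from $M$ with $\rk(x/t)=1$. It is \emph{large} if $\rk(\Cb(x/t))\geq 4$. A \emph{triangle} over $A$ is a triple in $M^3$ of rank $2$ over $A$, any two of whose entries also have rank $2$ over $A$.
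\end{definition}

\begin{fact}[{\cite{Hru86}; \cite[Chapter 5, Proposition 3.2]{Pil}}]\label{large exist}
Since $\M$ is not locally modular, there are pointed curves whose canonical bases have arbitrarily large rank.
\end{fact}

There is also a triangle over some finite set, since otherwise the pregeometry of $\M$ would be trivial, hence modular.

\begin{lemma}\label{curve lemma}
Let $(x,t)$ be a pointed curve, with $x=(p,q)$ and $c=\Cb(x/t)$.
\begin{enumerate}
\item If $\rk(x/tB)=1$ and $c\notin\aclM(B)$, then $\rk(x/B)=2$ and $\rk(c/Bx)=\rk(c/B)-1$.
\item If $(x,t)$ is large, then $\rk(x)=2$, $\rk(t/x)=\rk(t)-1$, and $\rk(p/t)=\rk(q/t)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $c=\Cb(x/tB)$, so $\rk(x/B)>\rk(x/Bc)=1$ by Fact \ref{cb fact}. Additivity of rank gives the second equality. The first two assertions of (2) follow from (1) with $B=\emptyset$ and additivity. Finally, if $p\in\aclM(t)$, then $\rk(x/p)=1$ and so $c\in\aclM(p)$, contrary to largeness. The same applies to $q$.
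\end{proof}

\subsection{Field Configurations}

We use Hrushovski's field configuration theorem in the following form. It combines the group configuration theorem with the classification of groups acting on strongly minimal sets.

\begin{fact}[{\cite{Hru86}; \cite{Bou}; \cite[Chapters 1 and 5]{Pil}}]\label{configuration}
Let $g_1,g_2,g_3,e_0,e_1,e_2$ be tuples from $M$, and call the four sets
\[\{g_1,g_2,g_3\},\quad\{g_1,e_0,e_1\},\quad\{g_2,e_1,e_2\},\quad\{g_3,e_0,e_2\}\]
\emph{lines}. Suppose that the following hold in $\M$ over a parameter set $B$.
\begin{enumerate}
\item Each $g_i$ has rank $2$ and each $e_j$ has rank $1$.
\item Any two of the six tuples are independent, and so are any three that do not form a line.
\item Each $g_i$ is algebraic over the other two. On each line $\{g_i,e_j,e_l\}$, the tuples $e_j$ and $e_l$ are interalgebraic over $g_i$.
\item On each line $\{g_i,e_j,e_l\}$, the tuple $g_i$ is algebraic over $\Cb(e_je_l/Bg_i)$.
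\end{enumerate}
Then $\M$ interprets an infinite field.
\end{fact}

\section{The Setting and the Defect}\label{S:setting}

\subsection{The Setup}

We verify in Section \ref{S:main} that the following can be arranged.

\begin{assumption}\label{setup}
Until Section \ref{S:main}, $k\subset K$ are algebraically closed fields of characteristic zero with $|k|<|K|$. The structure $\M$ is as in Convention \ref{sm convention} and has a triangle over $\emptyset$. Its universe $M$ is a subset of an affine space over $K$, and every $\emptyset$-definable set of $\M$ is constructible over $k$. We put $m=\dim M\geq 1$.
\end{assumption}

\begin{notation}
We regard tuples from $M$ also as tuples from $K$. We write $\dim(a/A)$ for the transcendence degree of $k(A,a)$ over $k(A)$, and $\aclK(A)$ for the algebraic closure of $k(A)$ in $K$. The terms \emph{$K$-independent} and \emph{$K$-conjugate} refer to algebraic independence and to field automorphisms of $K$, always with $k$ included in the base.
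\end{notation}

Tuples that are $K$-conjugate over $A\subset M$ have the same $\M$-type over $A$, and the coordinates of elements of $\aclM(A)$ lie in $\aclK(A)$.

\subsection{Defect and Coherence}

\begin{definition}
For $a$ and $A$ from $M$, the \emph{defect} of $a$ over $A$ is
\[\delta(a/A)=m\cdot\rk(a/A)-\dim(a/A).\]
As in \cite{Cas}, we call $a$ \emph{coherent over $A$} if $\delta(a/A)=0$. We omit $A$ when it is empty.
\end{definition}

\begin{lemma}\label{defect}
Let $a,b,A,B$ be from $M$.
\begin{enumerate}
\item We have $\delta(a/A)\geq 0$ and $\delta(ab/A)=\delta(a/A)+\delta(b/Aa)$. If $b\in\aclM(Aa)$, then $\delta(b/A)\leq\delta(ab/A)=\delta(a/A)$.
\item If $a$ is coherent over $AB$ and $\M$-independent from $B$ over $A$, then $a$ is $K$-independent from $B$ over $A$.
\item If $a$ and $b$ are each coherent over $A$ and are $K$-independent over $A$, then they are $\M$-independent over $A$, and $ab$ is coherent over $A$.
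\item Every $\M$-type over $A$ has a realization that is coherent over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\rk(a/A)$, and choose a subtuple $a_0\in M^r$ of $a$ with $a\in\aclM(Aa_0)$. Then $\dim(a/A)=\dim(a_0/A)\leq mr$. The rest of (1) follows from the additivity of $\rk$ and $\dim$. For (2), we have
\[\dim(a/A)\leq m\cdot\rk(a/A)=m\cdot\rk(a/AB)=\dim(a/AB).\]
For (3), we have
\[m\cdot\rk(a/A)+m\cdot\rk(b/A)=\dim(ab/A)\leq m\cdot\rk(ab/A),\]
and subadditivity of rank forces equality. For (4), choose $a_0'\in M^r$ with $\dim(a_0'/A)=mr$. Then $\rk(a_0'/A)=r$, so $\tp(a_0'/A)=\tp(a_0/A)$. Extend $a_0'$ to a realization of $\tp(a/A)$, which is coherent over $A$ by (1).
\end{proof}

We use (1) without comment. In particular, if $w$ is coherent, then any tuple from $\aclM(w)$ is coherent over any other.

For coherent tuples, canonical bases can be computed in the field.

\begin{lemma}\label{cb transfer}
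Let $a$ be coherent over $A$, and let $c=\Cb(a/A)$. Then $\aclK(c)$ is the smallest algebraically closed field $F$ such that $k\subset F\subset\aclK(A)$ and $\dim(a/F)=\dim(a/A)$.
\end{lemma}

\begin{proof}
The field $\aclK(c)$ has these properties by Lemma \ref{defect}(2). Let $F$ be any such field. Take $K$-conjugates $a_1,a_2,\dots$ of $a$ over $\aclK(A)$ that are $K$-independent over $A$. They realize $\tp(a/\aclM(A))$, and by Lemma \ref{defect}(3) they are $\M$-independent over $A$. So $c\in\aclM(a_1\dots a_n)$ for some $n$. Now
\[\dim(a_1\dots a_n/F)\leq n\cdot\dim(a/F)=\dim(a_1\dots a_n/A),\]
so $a_1\dots a_n$ is $K$-independent from $A$ over $F$. Hence $c$ lies in $\aclK(Fa_1\dots a_n)\cap\aclK(A)=F$.
\end{proof}

\section{Two Geometric Facts}\label{S:geom}

\subsection{Differentials}

For a tuple $a$ from $K$, let $\Omega(a)$ be the $K$-subspace of $\Omega_{K/k}$ spanned by the differentials of the coordinates of $a$. Thus $\Omega(ab)=\Omega(a)+\Omega(b)$. In characteristic zero, elements of $K$ are algebraically independent over $k$ exactly when their differentials are linearly independent \cite[Theorem 16.14]{Eis}. This gives the following.

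\begin{fact}\label{omega}
The space $\Omega(a)$ has dimension $\dim(a)$. It is canonically isomorphic to $K\otimes_{k(a)}\Omega_{k(a)/k}$, which is the cotangent space at $a$ of the locus of $a$ over $k$. If $a$ and $b$ are $K$-independent over $c$, then
\[\Omega(ac)\cap\Omega(bc)=\Omega(c).\]
\end{fact}

For the last assertion, note that the left side contains the right side and has dimension $\dim(ac)+\dim(bc)-\dim(abc)=\dim(c)$.

\subsection{Counting Points in Fibers}

\begin{fact}\label{count}
Let $f:Z\to Y$ be a morphism of smooth varieties over $K$ of the same pure dimension, with $Y$ irreducible. Suppose that some fiber of $f$ consists of exactly $n$ points, and that the differential of $f$ is not injective at one of them. Then the set of points of $Y$ with more than $n$ preimages is Zariski dense.
\end{fact}

\begin{proof}
By the Lefschetz principle we may take $K=\mathbb C$. Near an isolated point of a fiber, a holomorphic map between manifolds of equal dimension is a finite branched covering of some degree $\mu\geq 1$, and $\mu=1$ only if the map is a local isomorphism there \cite[Chapter 5, Section 2]{GH}. Apply this in disjoint neighborhoods of the $n$ points. The degrees sum to more than $n$, so the set in question contains a non-empty analytically open subset of $Y$.
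\end{proof}

\section{Divisorial Non-transversalities}\label{S:def}

Let $(x,t)$ be a coherent large pointed curve, that is, a large pointed curve with $\delta(xt)=0$. Then $\dim(x)=2m$ and $\dim(xt)=\dim(t)+m$.

\begin{definition}
The \emph{conormal space} of $(x,t)$ is $N(x,t)=\Omega(x)\cap\Omega(t)$.
\end{definition}

By Fact \ref{omega}, this is an $m$-dimensional subspace of the $2m$-dimensional space $\Omega(x)$. It depends rationally on $t$ in the following sense.

\begin{lemma}\label{rational}
Fix a basis of $\Omega(x)$ consisting of differentials of coordinates of $x$. In this basis, $N(x,t)$ is the row space of an $m\times 2m$ matrix $\nu(t)$ with entries in $k(x,t)$. If $t'$ is $K$-conjugate to $t$ over $x$, then $(x,t')$ is a coherent large pointed curve, and $N(x,t')$ is the row space of the conjugate matrix $\nu(t')$.
\end{lemma}

\begin{proof}
Both $\Omega(x)$ and $\Omega(t)$ arise from subspaces of $\Omega_{k(x,t)/k}$ by extension of scalars, and hence so does their intersection. Conjugation preserves this construction, as well as $\M$-types and dimensions.
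\end{proof}

\begin{definition}
A \emph{divisorial non-transversality} is a triple $(x,t,u)$ such that:
\begin{enumerate}
\item $(x,t)$ and $(x,u)$ are coherent large pointed curves;
\item $N(x,t)\cap N(x,u)\neq 0$;
\item $\dim(tu/x)\geq\dim(t/x)+\dim(u/x)-1$.
\end{enumerate}
We say that $\M$ \emph{detects divisorial non-transversalities} if, for every such triple, $t$ and $u$ are $\M$-dependent over $x$.
\end{definition}

We draw the consequences of this property in the next two sections and prove it in Section \ref{S:detect}.

\section{Reducing to Dimension One}\label{S:dim}

\begin{theorem}\label{m=1}
Suppose that $\M$ detects divisorial non-transversalities. Then $m=1$.
\end{theorem}

\begin{proof}
By Fact \ref{large exist} and Lemma \ref{defect}(4), there is a coherent large pointed curve $(x,t)$. Let $L=\aclK(x)$, and let $S$ be the locus of $t$ over $L$. It is irreducible of dimension $d=m\cdot\rk(t/x)$. The entries of $\nu(t)$ define rational functions on $S$, and we replace $S$ by a dense open $L$-subvariety on which they are regular. The function
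\[(t_1,t_2)\longmapsto\det\begin{pmatrix}\nu(t_1)\\ \nu(t_2)\end{pmatrix}\]
on $S\times S$ vanishes on the diagonal. Let $R$ be an irreducible component of its zero set that contains the diagonal. Then $R$ projects onto both factors, and $\dim R\geq 2d-1$ by Krull's principal ideal theorem.

Let $(t_1,t_2)$ be generic in $R$ over $L$. Each $t_i$ is generic in $S$ over $L$, so by Lemma \ref{rational} the triple $(x,t_1,t_2)$ is a divisorial non-transversality. Detection gives $\rk(t_1t_2/x)\leq 2\rk(t/x)-1$. Therefore
\[2d-1\leq\dim(t_1t_2/x)\leq m\cdot\rk(t_1t_2/x)\leq 2d-m,\]
and so $m=1$.
\end{proof}

\section{Interpreting a Field}\label{S:field}

In this section we assume that $\M$ detects divisorial non-transversalities. Thus $m=1$, and coherence means that rank equals dimension. We first show that slopes are coded in $\M$, and then let two affine maps act on a slope.

\subsection{Slopes and Their Codes}

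For each $p\in M$ with $\dim(p)=1$, fix a coordinate of $p$ that is transcendental over $k$, and write $dp$ for its differential. Let $(x,t)$ be a coherent large pointed curve with $x=(p,q)$. By Lemma \ref{curve lemma}(2) and coherence, $dp\notin\Omega(t)$. So $N(x,t)$ is spanned by $dq-s\,dp$, where $s\in k(x,t)$ is the unique scalar with
\[dq\equiv s\,dp\pmod{\Omega(t)}.\]
We call $s$ the \emph{slope} of $(x,t)$.

\begin{lemma}\label{code}
The slope $s$ is transcendental over $k(x)$, and there is a tuple $e$ from $\aclM(xt)$ with $\aclK(e)=\aclK(xs)$.
\end{lemma}

\begin{proof}
Let $F=\aclK(xs)$, and let $u$ be a $K$-conjugate of $t$ over $F$ that is $K$-independent from $t$ over $F$. By Lemma \ref{rational}, $(x,u)$ is a coherent large pointed curve with the same slope $s$. Moreover
\[\dim(u/xt)=\dim(u/F)=\dim(u/x)-\dim(s/x)\geq\dim(u/x)-1.\]
So $(x,t,u)$ is a divisorial non-transversality, and detection gives
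\[\dim(u/xt)\leq\rk(u/xt)\leq\rk(u/x)-1=\dim(u/x)-1.\]
Equality therefore holds throughout. Hence $\dim(s/x)=1$, and $xu$ is coherent over $xt$.

Put $e=\Cb(xu/xt)$. By Lemma \ref{cb transfer}, $\aclK(e)$ is the smallest algebraically closed subfield of $\aclK(xt)$, containing $k$, over which $xu$ and $xt$ are $K$-independent. The field $F$ is such a subfield. Every such subfield contains $\aclK(xu)\cap\aclK(xt)$, which contains $F$. So $\aclK(e)=F$.
\end{proof}

\subsection{Two Affine Maps}

Choose $p,q_0,v_1,w_1,v_2,w_2\in M$ of joint rank $6$. For $i=1,2$, choose $q_i$ so that $(v_i,w_i,q_i)$ is a triangle over $\emptyset$. Let $B$ be the tuple of these eight points. Each of the five pairs $(p,q_0)$, $(q_{i-1},v_i)$, $(p,w_i)$ has rank $2$, and all pairs of rank $2$ have the same $\M$-type. We can therefore choose parameters $t,a_i,b_i$ such that
\begin{equation}\label{five}
\big((p,q_0),t\big),\qquad\big((q_{i-1},v_i),a_i\big),\qquad\big((p,w_i),b_i\big)\qquad(i=1,2)
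\end{equation}
are large pointed curves. We choose each parameter to be $\M$-independent, over its own pair, from $B$ and the other four parameters. Put $E=a_1b_1a_2b_2$. All of these conditions concern only $\tp(BtE)$, so by Lemma \ref{defect}(4) we may assume that $BtE$ is coherent.

\begin{lemma}\label{composite}
For $j=0,1,2$, the pair $((p,q_j),tE)$ is a coherent large pointed curve.
\end{lemma}

\begin{proof}
We use Lemma \ref{curve lemma}(2) throughout. Each of the five parameters has rank over its pair one less than its rank over $\emptyset$, so
\[\rk(BtE)=1+\rk(t)+\sum_{i=1,2}\big(\rk(a_i)+\rk(b_i)\big).\]
Over $pE$, the point $w_i$ is $\M$-algebraic, and the points $q_{i-1},v_i,q_i$ are $\M$-interalgebraic. As $q_0\in\aclM(pt)$, it follows that $B\subset\aclM(ptE)$. The displayed formula then shows that $\rk(p/tE)=1$ and that $t$ and $E$ are $\M$-independent. In particular, each $((p,q_j),tE)$ is a coherent pointed curve.

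Let $c_j=\Cb(pq_j/tE)$. Then $c_0=\Cb(pq_0/t)\in\aclM(t)$, so $\rk(c_0/E)=\rk(c_0)\geq 4$. Since $q_0$ and $q_j$ are $\M$-interalgebraic over $pE$, we have $\rk(pq_0/c_jE)=\rk(pq_j/c_jE)=1$. Thus $c_0\in\aclM(c_jE)$ by Fact \ref{cb fact}(1), and $\rk(c_j)\geq\rk(c_0/E)\geq 4$.
\end{proof}

Let $z_j$ be the slope of $((p,q_j),tE)$. Note that $z_0$ is also the slope of $((p,q_0),t)$.

\begin{lemma}\label{affine}
There are $\alpha_1,\beta_1,\alpha_2,\beta_2\in k(B,E)$, algebraically independent over $k(B)$, such that
\[z_1=\alpha_1z_0+\beta_1\qquad\text{and}\qquad z_2=\alpha_2z_1+\beta_2.\]
Moreover, $z_0$ is transcendental over $k(B,E)$.
\end{lemma}

\begin{proof}
The triangles are coherent, so by Fact \ref{omega} we have $dq_i=\lambda_i\,dv_i+\mu_i\,dw_i$ with $\lambda_i,\mu_i\in k(B)^\times$. Let $\sigma_i$ and $\tau_i$ be the slopes of the curves in \eqref{five} with parameters $a_i$ and $b_i$, respectively. Modulo $\Omega(tE)$,
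\[dq_i\equiv\lambda_i\sigma_i\,dq_{i-1}+\mu_i\tau_i\,dp\equiv(\lambda_i\sigma_iz_{i-1}+\mu_i\tau_i)\,dp.\]
So we put $\alpha_i=\lambda_i\sigma_i$ and $\beta_i=\mu_i\tau_i$.

By Lemma \ref{defect}(2), each parameter in \eqref{five} is $K$-independent, over its pair, from $B$ and the other four parameters. By Lemma \ref{code}, its slope is transcendental over its pair. That slope is therefore transcendental over $B$ and the other four parameters, which gives both independence assertions.
\end{proof}

\subsection{The Configuration}

\begin{theorem}\label{field}
Suppose that $\M$ detects divisorial non-transversalities. Then $\M$ interprets an infinite field.
\end{theorem}

\begin{proof}
Keep the notation above, and put $(\alpha_3,\beta_3)=(\alpha_2\alpha_1,\alpha_2\beta_1+\beta_2)$. Then $z_l=\alpha_iz_j+\beta_i$ whenever $(i,j,l)$ is one of $(1,0,1)$, $(2,1,2)$, $(3,0,2)$. By Lemmas \ref{code} and \ref{composite}, there are tuples $e_0,e_1,e_2$ from $\aclM(BtE)$ with
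\[\aclK(Be_j)=\aclK(Bz_j).\]
For each of the three triples $(i,j,l)$, let $g_i=\Cb(Be_je_l/BE)$.

By Lemma \ref{cb transfer}, $\aclK(g_i)$ is the smallest algebraically closed field $F$ with $k\subset F\subset\aclK(BE)$ and $\dim(Bz_jz_l/F)=\dim(Bz_jz_l/BE)$. By Lemma \ref{affine}, the locus of $(z_j,z_l)$ over $\aclK(BE)$ is the line $Y=\alpha_iX+\beta_i$. So the condition on $F$ says that $F$ contains $k(B)$ and that this line is defined over $F$. Hence
\[\aclK(g_i)=\aclK(B\alpha_i\beta_i).\]

All six tuples $g_i,e_j$ lie in $\aclM(BtE)$, where rank equals dimension. So the rank over $B$ of any subfamily of $(g_1,g_2,g_3,e_0,e_1,e_2)$ is the transcendence degree over $k(B)$ of the corresponding subfamily of
\[\big((\alpha_1,\beta_1),(\alpha_2,\beta_2),(\alpha_3,\beta_3),z_0,z_1,z_2\big).\]
The latter consists of two independent generic affine maps, their composite, and an independent generic point together with its two successive images. It satisfies conditions (1)--(3) of Fact \ref{configuration} with respect to transcendence degree, so our tuples satisfy them in $\M$.

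For condition (4), let $c=\Cb(e_je_l/Bg_i)$. Then
\[\rk(Be_je_l/Bc)=\rk(Be_je_l/Bg_i)=\rk(Be_je_l/BE),\]
so $g_i\in\aclM(Bc)$ by Fact \ref{cb fact}(1). Fact \ref{configuration} now applies.
\end{proof}

\section{Detecting Divisorial Non-transversalities}\label{S:detect}

We return to Assumption \ref{setup} alone, so $m$ is again arbitrary.

\begin{theorem}\label{detection}
$\M$ detects divisorial non-transversalities.
\end{theorem}

The proof occupies this section. Toward a contradiction, fix a divisorial non-transversality $(x,t,u)$ with $t$ and $u$ $\M$-independent over $x$. Let $c=\Cb(x/t)$, and let
\[X=\{y\in M^2:\tp(yt)=\tp(xt)\text{ and }\tp(yu)=\tp(xu)\}\]
be the set of intersection points of the two curves. Note that $x\in X$.

\subsection{The Intersection Points}

\begin{lemma}\label{intersection}
\begin{enumerate}
\item The tuples $t$ and $u$ are $\M$-independent, and $\delta(tu)\leq 1$.
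\item For each $y\in X$, we have $y\in\aclM(tu)$, and $t$ and $u$ are $\M$-independent over $y$.
\item The set $X$ is finite, and there are formulas $\varphi\in\tp(xt)$ and $\psi\in\tp(xu)$ such that $\varphi(y,t)\wedge\psi(y,u)$ defines $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{curve lemma}(2) and $\M$-independence over $x$, we have $\rk(xtu)=\rk(t)+\rk(u)$. Since $xt$ and $xu$ are coherent, clause (3) in the definition of a divisorial non-transversality gives $\delta(xtu)=\delta(tu/x)\leq 1$. If $\rk(x/tu)=1$, then $c=\Cb(x/tu)=\Cb(x/u)$ lies in $\aclM(t)\cap\aclM(u)\subset\aclM(x)$, contrary to $\rk(c)\geq 4$. So $x\in\aclM(tu)$, and (1) follows.

For $y\in X$, we have
\[\rk(tu)\leq\rk(ytu)\leq\rk(y)+\rk(t/y)+\rk(u/y)=\rk(t)+\rk(u).\]
By (1) both inequalities are equalities, which proves (2).

By (2) and compactness, there are $\varphi\in\tp(xt)$ and $\psi\in\tp(xu)$ such that $\varphi(y,t)\wedge\psi(y,u)$ has finitely many solutions. Strengthening $\varphi$ and $\psi$ removes those that are not in $X$.
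\end{proof}

The next lemma is the heart of the proof. It says that no intersection point lies on a stray component of either curve.

\begin{lemma}\label{no stray}
For every $y\in X$, both $yt$ and $yu$ are coherent.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $yt$. Suppose that $\delta(yt)\geq 1$. Since $x,y\in\aclM(tu)$,
\[\delta(yt)+\delta(xu/yt)=\delta(xytu)=\delta(tu)\leq 1.\]
Hence $\delta(yt)=1$, and both $x$ and $u$ are coherent over $yt$. Lemmas \ref{intersection}(2) and \ref{defect}(2) now show that $t$ and $u$ are $K$-independent over $y$. By Fact \ref{omega},
\begin{equation}\label{forms}
\Omega(t)\cap\Omega(u)\subset\Omega(y).
\end{equation}

\begin{claim}\label{sweep claim}
The points $x$ and $y$ are $K$-independent.
\end{claim}

\begin{proof}
First, $\rk(x/yt)=1$. Otherwise $\rk(xy/t)=\rk(y/t)=1=\rk(x/t)$, so $y\in\aclM(xt)$ and $\delta(yt)\leq\delta(xt)=0$.

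Let $x'$ be a $K$-conjugate of $x$ over $\aclK(yt)$ that is $K$-independent from $x$ over $yt$. Then $\Cb(x'/t)=c$. By Lemma \ref{defect}(3), $\rk(x'/xyt)=1$ and $xx'$ is coherent over $yt$. Since $\rk(c/y)\geq\rk(c)-2\geq 2$, we can apply Lemma \ref{curve lemma}(1) twice: to $x$ over $y$, and then to $x'$ over $xy$. This gives $\rk(xx'/y)=4$. On the other hand,
\[\delta(xx'/y)\leq\delta(xx't/y)=\delta(t/y)\leq\delta(yt)=1.\]
Therefore $2\dim(x/y)\geq\dim(xx'/y)\geq 4m-1$, and so $\dim(x/y)=2m=\dim(x)$.
\end{proof}

By the claim and Fact \ref{omega}, $\Omega(x)\cap\Omega(y)=0$. Together with \eqref{forms}, this gives
\[N(x,t)\cap N(x,u)=\Omega(x)\cap\Omega(t)\cap\Omega(u)=0,\]
which contradicts non-transversality.
\end{proof}

\subsection{The Count}

\begin{proof}[Proof of Theorem \ref{detection}]
Let $T$ and $U$ be the loci of $t$ and $u$ over $k$. Let $P$, $V$ and $W$ be the unions, over $y\in X$, of the loci over $k$ of $y$, $yt$ and $yu$, respectively. By Lemma \ref{no stray}, these three varieties have pure dimensions $2m$, $\dim T+m$ and $\dim U+m$. Each component of $V$ dominates $T$ and a component of $P$, and likewise for $W$ and $U$.

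Using generic smoothness, we replace all five varieties by dense open $k$-subvarieties so that:
\begin{itemize}
\item all five are smooth;
\item the projections define morphisms $V\to T$ and $W\to U$, and smooth morphisms $V\to P$ and $W\to P$;
\item $\varphi$ holds on $V$ and $\psi$ holds on $W$.
\end{itemize}
The last condition can be met because $\varphi$ and $\psi$ define $k$-constructible sets that contain a generic point of every component. For $y\in X$, the points $yt$ and $yu$ are generic in their components, so they still lie in $V$ and $W$.

The fiber product $Z=V\times_PW$ is smooth of pure dimension $\dim T+\dim U$. Let $f:Z\to T\times U$ be the projection. Its fiber over any $(t',u')$ is identified with a set of solutions of $\varphi(y,t')\wedge\psi(y,u')$, and its fiber over $(t,u)$ is exactly $X$.

We check that the differential of $f$ is not injective at $(x,t,u)$. The $m$-dimensional spaces $N(x,t)$ and $N(x,u)$ meet non-trivially, so some nonzero linear functional $\xi$ on $\Omega(x)$ vanishes on both. Since $\xi$ vanishes on $\Omega(x)\cap\Omega(t)$, it extends to a functional on $\Omega(xt)$ that vanishes on $\Omega(t)$. By Fact \ref{omega}, this extension is a tangent vector to $V$ at $xt$ that maps to $\xi$ on $P$ and to $0$ on $T$. There is a similar tangent vector to $W$ at $xu$. Together they form a nonzero tangent vector to $Z$ that is killed by the differential of $f$.

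By Fact \ref{count}, the $k$-constructible set of points with more than $|X|$ preimages is dense in $T\times U$. So it contains a point $(t',u')$ that is generic over $k$. The tuples $t'$ and $u'$ are $K$-conjugate to $t$ and $u$, respectively, and they are $K$-independent. By Lemma \ref{defect}(3) they are $\M$-independent. So are $t$ and $u$, and types over $\emptyset$ are stationary, so $\tp(t'u')=\tp(tu)$. Hence $\varphi(y,t')\wedge\psi(y,u')$ has exactly $|X|$ solutions. This is a contradiction, since $(t',u')$ has more than $|X|$ preimages.
\end{proof}

Combining Theorems \ref{field} and \ref{detection}, we obtain:

\begin{theorem}\label{sm theorem}
Under Assumption \ref{setup}, $\M$ interprets an infinite field.
\end{theorem}

\section{The Main Theorem}\label{S:main}

We now drop the standing assumptions. The remaining reduction is the usual one, as in \cite[Section 9]{Cas}, and it rests on two classical results.

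\begin{fact}[{\cite{Bue85,Bue86}; \cite[Chapter 2]{Pil}}]\label{buechler}
If a saturated structure $\mathcal N$ of finite Morley rank is not 1-based, then $\mathcal N^{\mathrm{eq}}$ contains a strongly minimal set that is not locally modular. Local modularity of a strongly minimal set is unaffected by naming parameters.
\end{fact}

\begin{fact}[{\cite[Theorem 4.15]{Poi}}]\label{poizat}
An infinite field interpretable in an algebraically closed field $K$ is definably isomorphic to $K$.
\end{fact}

\begin{theorem}\label{general}
Suppose that the structure $\M$ is interpretable in an algebraically closed field $K$ of characteristic zero and is not 1-based. Then $\M$ interprets $K$.
\end{theorem}

\begin{proof}
Let $K'\supset K$ be an algebraically closed field of cardinality greater than that of $K$ and that of the language of $\M$. The formulas that interpret $\M$ in $K$ interpret in $K'$ a saturated elementary extension $\M'$ of $\M$. It has finite Morley rank and is not 1-based. By Fact \ref{buechler}, there is a non-locally modular strongly minimal set $D$ in $(\M')^{\mathrm{eq}}$, definable over a finite set $A$. Let $\mathcal D$ be the structure on $D$ whose basic relations are the $A$-definable ones.

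By elimination of imaginaries and quantifiers in $K'$, we may regard $D$ and these relations as constructible sets. Since $D$ is infinite, $|D|=|K'|$. Choose a finite set over which $\mathcal D$ has a triangle, and name the elements of an elementary substructure that contains this set and has cardinality less than $|K'|$. A non-forking extension of the type of the triangle then gives a triangle over $\emptyset$. Finally, choose an algebraically closed field $k\subset K'$, with $|k|<|K'|$, over which $D$, its basic relations and its constants are all defined. Assumption \ref{setup} now holds for $k$, $K'$ and $\mathcal D$. By Theorem \ref{sm theorem}, $\mathcal D$ interprets an infinite field, and hence so does $\M'$.

By Fact \ref{poizat}, this field is isomorphic to $K'$. In particular it satisfies $2\neq 0$, and all of its elements are squares. The existence of parameters for which the same formulas interpret a field with these two properties is a first-order statement, so it also holds in $\M$. No finite field has both properties. Thus $\M$ interprets an infinite field, which is isomorphic to $K$ by Fact \ref{poizat}.
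\end{proof}

\end{document}
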